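\documentclass[twocolumn,aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\begin{document}

\title{Superradiant lines of area-quantized black holes\\ and their imprint on inspiraling binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the tidal heating of a black hole whose area is quantized in steps $\alpha\ell_P^2$. Such a hole has been taken to be inert below twice its horizon angular velocity $\Omega_H$, so that detecting tidal heating at high spin would exclude area quantization. We show that the spectrum implies no such threshold. Transitions that raise the area and lower the spin give emission lines below $2\Omega_H$, with strengths fixed by their spontaneous decay rates. An inspiral crosses one exactly when the spin exceeds $\alpha/\sqrt{\alpha^2+256\pi^2}$, and each crossing permanently delays the chirp. If the rates take their Hawking values, the classical phase is recovered, to first order in the horizon flux, up to a ripple of order $\alpha^2$. For adiabatic inspirals we then find the exact minimum dephasing from a classical horizon over all line strengths and profiles. For mass ratio $10^{-5}$, leading-order estimates give delays of about a day and a minimum dephasing of a few to a few hundred radians. The delays determine $\alpha$ and the Hawking rates at spins where earlier models give no lines in the inspiral.
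\end{abstract}

\maketitle

\section{Introduction}

A black hole (BH) in a binary exchanges energy with the orbit through its horizon. This tidal heating (TH) \cite{Hartle,Alvi} can shift the gravitational wave (GW) phase of an extreme mass ratio inspiral (EMRI) by thousands of radians, which makes it a precise probe of horizons \cite{DattaEMRI,Xia}. One idea it can test is that of Bekenstein and Mukhanov, that the horizon area has an evenly spaced spectrum \cite{Bek74,Muk86,BM95}. Such a quantum BH (QBH) responds only at discrete frequencies, whereas a classical BH (CBH) responds at all of them \cite{Foit,CFK}.

Agullo \emph{et al.} \cite{Agullo} obtained the absorption lines of a spinning QBH and argued that the lowest lies at $\omega=2\Omega_H$. Datta and Phukon \cite{DP} built a model of the flux and the phase on that basis. They found no TH before the innermost stable circular orbit (ISCO) of an EMRI with spin $\chi\gtrsim0.36$, and only $\mathcal O(0.1)$ rad at lower spin. They concluded that observing TH can exclude area quantization. In their model a rapidly spinning QBH looks like a perfect reflector during the inspiral, and the area quantum cannot be measured there. The same threshold is used in later work on nonuniform spectra \cite{CGS} and on boson clouds \cite{LuoZhang}.

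In this work we show that the threshold comes from keeping absorption and omitting stimulated emission.\footnote{Emission is mentioned in Ref.~\cite{Agullo} and in a figure caption of Ref.~\cite{DP}, but both papers start the spectrum at $2\Omega_H$.} We derive the full line spectrum, its flux and the GW phase. Our main result, Eq.~(\ref{eq:main}), is the exact distance in phase between a CBH and the best QBH imitation of it. It needs no model of the line strengths or shapes, which earlier analyses had to choose by hand.

Several of our tools are borrowed. Einstein coefficients for BHs, and superradiance as stimulated emission, are treated in Refs.~\cite{Meisels,Endlich}. The role of level degeneracies is from Ref.~\cite{BM95}, and the spontaneous line emission of Kerr holes is discussed in Refs.~\cite{Hod,Coates}. Phase shifts from resonance crossings are known for neutron stars \cite{FR} and for BH mimickers \cite{ABS,AB}. Sago and Tanaka \cite{ST} found oscillating and secular phase corrections from a reflecting surface. Zhang and Liu \cite{ZhangLiu} recently bounded how well an evenly spaced spectrum can reproduce shear correlations on a Schwarzschild horizon. Their bound is similar in spirit to ours but does not concern a GW signal.

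\section{Quantum black holes}

We set $G=c=1$. A QBH has area $A=\alpha\hbar N$ and angular momentum $J=\hbar j$ along its spin axis, and its mass obeys
\begin{equation}
\label{eq:mass}
M^2=\frac{A}{16\pi}+\frac{4\pi J^2}{A}.
\end{equation}
With $\chi=J/M^2$ and $\sigma=\sqrt{1-\chi^2}$, the surface gravity and horizon angular velocity are
\begin{equation}
\kappa=\frac{\sigma}{2M(1+\sigma)},\qquad
\Omega_H=\frac{\chi}{2M(1+\sigma)}.
\end{equation}
The entropy $A/4\hbar$ assigns to each level a degeneracy $g_N\propto e^{\alpha N/4}$, and we take the states of a level to be equally populated. Proposed values of $\alpha$ lie in the range $1<\alpha<30$ \cite{CFK}. We use $4\ln2$ and $8\pi$ as examples.

Spontaneous decay broadens the levels. Reference~\cite{Agullo} gives a semiclassical upper estimate of the width $\Gamma$, which Ref.~\cite{DP} fits for $\chi\le0.9$ by
\begin{equation}
\label{eq:Gamma}
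M\Gamma=1.005\,e^{-6.42+1.8\chi^2+1.9\chi^{12}-0.1\chi^{14}}.
\end{equation}
We leave $\Gamma$ free and use this fit only in numerical estimates.\footnote{As in Ref.~\cite{Agullo}, our $\Gamma$ is a full width in angular frequency. Reference~\cite{DP} writes its windows in terms of $f=\omega/2\pi$.}

The companion has mass $\mu$ and moves on a prograde circular equatorial orbit with GW angular frequency $\omega$. We write $q=\mu/M$, $M_T=M+\mu$, $\nu=M\mu/M_T^2$ and $v=(M_T\omega/2)^{1/3}$. We follow the horizon of the body $M$ only, which suffices for an EMRI. As in Refs.~\cite{Agullo,DP}, we keep the $\ell=m=2$ tide and assume that the hole responds to it linearly.

\section{Effect of area quantization}
\label{sec:lines}

By the first law, the level $(N+n,j+2)$ lies above $(N,j)$ by $\hbar\omega_n$, where
\begin{equation}
\label{eq:lines}
\omega_n=\omega_0+n\Delta,\qquad \omega_0=2\Omega_H,\qquad
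\Delta=\frac{\alpha\kappa}{8\pi},
\end{equation}
up to relative corrections of order $1/N$. The level $(N-n,j-2)$ lies below $(N,j)$ by the same amount. A tide of frequency $\omega_n>0$ is therefore resonant with two transitions,
\begin{equation}
\label{eq:transitions}
\begin{aligned}
\text{absorption:}&\quad (N,j)\to(N+n,j+2),\\
\text{emission:}&\quad (N,j)\to(N-n,j-2).
\end{aligned}
\end{equation}
Conservation laws allow either sign of $n$. We now compute the net effect of the two.

The tide couples to the Hermitian trace-free quadrupole of the hole through $H_{\rm int}=\frac12Q_{ik}\mathcal E_{ik}$. For a companion at distance $r$ in the direction $\hat r$, $\mathcal E_{ik}=\mu(\delta_{ik}-3\hat r_i\hat r_k)/r^3$. Let $e=(\hat x+i\hat y)/\sqrt2$ and $\mathcal Q=Q_{ik}e_ie_k$, an operator that raises $j$ by 2. The oscillating part of the coupling is
\begin{equation}
H_{\rm int}=-\frac{3\mu}{4r^3}\left(\mathcal Q\,e^{-i\omega t}+\mathcal Q^\dagger e^{i\omega t}\right).
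\end{equation}
Let $\Pi_{N,j}$ project on a level. Averaged over initial states and summed over final ones, the squared matrix elements of the transitions (\ref{eq:transitions}) are
\begin{equation}
\begin{aligned}
w_n^+&=g_N^{-1}\,{\rm Tr}\big[\Pi_{N,j}\mathcal Q^\dagger\Pi_{N+n,j+2}\mathcal Q\big],\\
w_n^-&=g_N^{-1}\,{\rm Tr}\big[\Pi_{N,j}\mathcal Q\,\Pi_{N-n,j-2}\mathcal Q^\dagger\big].
\end{aligned}
\end{equation}
Cyclicity of the trace gives
\begin{equation}
g_N\,w_n^+(N,j)=g_{N+n}\,w_n^-(N+n,j+2).
\end{equation}
For a macroscopic hole we take these averages to depend smoothly on $M$ and $\chi$. The shift of arguments is then negligible, and
\begin{equation}
\label{eq:balance}
w_n^+=e^{n\alpha/4}\,w_n^- .
\end{equation}

The golden rule gives the power flowing into the hole,
\begin{equation}
\mathcal F_Q=\frac{2\pi}{\hbar}\Big(\frac{3\mu}{4r^3}\Big)^2\sum_{\omega_n>0}\omega_n(w_n^+-w_n^-)\,\delta(\omega-\omega_n).
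\end{equation}
The element $w_n^-$ also sets the rate of spontaneous graviton emission in the same line, $\gamma_n=2\omega_n^5w_n^-/5\hbar$ \cite{Weinberg}. We eliminate $w_n^\pm$ in favor of $\gamma_n$, use Kepler's law $r^3\omega^2=4M_T$, and broaden each delta function to a profile $\mathcal P_n\ge0$ of unit area. The result is
\begin{equation}
\label{eq:flux}
\mathcal F_Q=\frac{45\pi}{256}\frac{\mu^2}{M_T^2}\sum_{\omega_n>0}\big(e^{n\alpha/4}-1\big)\gamma_n\,\mathcal P_n(\omega).
\end{equation}

The lines with $n>0$ absorb, as in earlier work. The line $n=0$ has no net strength, since it connects levels of equal degeneracy. The lines with $n<0$ lie below $2\Omega_H$ and give energy to the orbit. The mean rate of area change in a line is proportional to $n(e^{n\alpha/4}-1)\ge0$, so all of them respect the area theorem.

The new lines need no new coupling. Take an integer $p>0$. The transition $(N,j)\to(N+p,j-2)$ costs an energy $\hbar(p\Delta-\omega_0)$. At small spin it describes absorption of an $m=-2$ graviton, and at $\chi=0$ rotational symmetry makes it as strong as the usual $m=2$ line. As the spin grows its cost becomes negative, and the same matrix element describes the emission line $n=-p$. A threshold at $2\Omega_H$ would require each such element to switch off once its energy changes sign. Area quantization does not imply this.

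\section{Modelling the tidal heating}

\subsection{Flux}

Let $\mathcal T(\omega)$ be the classical absorption probability of the $\ell=m=2$ mode, which is negative for $\omega<\omega_0$. Hawking's emission rate per unit $\omega$ is $\mathcal T/[2\pi(e^{2\pi(\omega-\omega_0)/\kappa}-1)]$ \cite{Hawking}. At $\omega_n$ the exponent equals $n\alpha/4$. For $n\neq0$ we define a dimensionless strength $s_n\ge0$ by
\begin{equation}
\label{eq:strength}
\gamma_n=s_n\,\frac{\Delta}{2\pi}\,\frac{\mathcal T(\omega_n)}{e^{n\alpha/4}-1}.
\end{equation}
We call $s_n=1$ the Hawking strength. A line of this strength carries the semiclassical emission of one frequency interval $\Delta$.

At low frequency \cite{Page},
\begin{equation}
\mathcal T=-\frac{128}{225}\chi(1+3\chi^2)(M\omega)^5\Big(1-\frac{\omega}{\omega_0}\Big).
\end{equation}
With the flux to infinity $\mathcal F_\infty=\frac{32}{5}\nu^2v^{10}$, Eq.~(\ref{eq:flux}) becomes
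\begin{equation}
\label{eq:comb}
\mathcal F_Q(\omega)=\sum_{n\ne0,\ \omega_n>0}s_n\,\Delta\,\mathcal F_C(\omega_n)\,\mathcal P_n(\omega),
\end{equation}
where $\mathcal F_C=\frac{45}{512}(\mu/M_T)^2\,\mathcal T=-\eta\mathcal F_\infty$ and
\begin{equation}
\label{eq:eta}
\eta=\frac14\frac{M^3}{M_T^3}\,\chi(1+3\chi^2)\,v^5\Big(1-\frac{\omega}{\omega_0}\Big).
\end{equation}
This $\mathcal F_C$ is the known horizon flux of a CBH \cite{Alvi}, which checks the coefficient in Eq.~(\ref{eq:flux}).

In an EMRI, Eq.~(\ref{eq:comb}) extends to the strong field if the QBH acts on each mode of the Kerr exterior through a reflectivity $\mathcal R$. Let $Z$ be the amplitude that would enter a classical horizon, and $\mathcal R_b$ the reflectivity of the potential barrier from inside. The actual ingoing amplitude obeys $Z'=Z+\mathcal R_b\mathcal RZ'$ \cite{Mark}. The net flux is thus the classical one times $(1-|\mathcal R|^2)/|1-\mathcal R_b\mathcal R|^2$. This factor is the same whether $Z$ comes from a companion or from an incident wave, so $\mathcal F_Q/\mathcal F_C=\mathcal T_Q/\mathcal T$, with $\mathcal T_Q$ the absorption probability of the QBH.

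An incident wave with occupation number $\bar n$ brings $\bar n\,d\omega/2\pi$ gravitons per unit time. By Eq.~(\ref{eq:balance}) it drives net absorption at the rate $\bar n(e^{n\alpha/4}-1)\gamma_n$. Hence the integral of $\mathcal T_Q$ over a narrow line is $s_n\Delta\mathcal T(\omega_n)$, and Eq.~(\ref{eq:comb}) follows with the fully relativistic $\mathcal F_C$.

Following Refs.~\cite{Agullo,DP}, we confine $\mathcal P_n$ to the \emph{window} $|\omega-\omega_n|\le\Gamma/2$, with $0<\Gamma<\Delta$. We call the intervals between windows \emph{gaps}. The unit-height Hann lines of Ref.~\cite{DP} correspond to $s_n=\Gamma/2\Delta$ for $n>0$ and $s_n=0$ for $n<0$. We leave the strengths and profiles arbitrary.

\subsection{Phase}

We evolve the orbital energy $E$ by $\dot E=-\mathcal F_\infty-\mathcal F_Q$, keeping $E$ and $\mathcal F_\infty$ as in general relativity. As in Ref.~\cite{DP}, this neglects the drift of $M$ and $\chi$. It also neglects the conservative response of the hole and its effect on $\mathcal F_\infty$ \cite{Nair,LiLovelace}, which are of order $v^5$ relative to TH. The lines must be crossed adiabatically, $\dot\omega\ll\Gamma^2$, which holds for small $q$.

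The stationary-phase Fourier phase satisfies $\Psi'(\omega)=t(\omega)$ \cite{Tichy}, so $\Psi''=1/\dot\omega$. Let $\Psi_0$, $\Psi_C$ and $\Psi_Q$ be the phases without TH, for a CBH and for a QBH. Define $\tau=-E'(\omega)/\mathcal F_\infty$, $\eta=-\mathcal F_C/\mathcal F_\infty$ and $\eta_Q=-\mathcal F_Q/\mathcal F_\infty$. As long as $\eta,\eta_Q<1$,
\begin{equation}
\label{eq:lambda}
\begin{aligned}
(\Psi_C-\Psi_0)''&=\lambda\equiv\frac{\tau\eta}{1-\eta},\\
(\Psi_Q-\Psi_0)''&=\lambda_Q\equiv\frac{\tau\eta_Q}{1-\eta_Q}.
\end{aligned}
\end{equation}
These relations involve no expansion in $v$. Each phase is defined up to a linear function $\omega t_c-\phi_c$, which we omit when it plays no role.

Integrating twice,
\begin{equation}
\label{eq:integral}
\Psi_Q-\Psi_0=\int^\omega(\omega-y)\,\lambda_Q(y)\,dy .
\end{equation}
For $\omega$ in a gap this is exactly
\begin{equation}
\label{eq:phase}
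\Psi_Q-\Psi_0=\sum_{\omega_n<\omega}\delta t_n\,(\omega-\bar\omega_n),
\end{equation}
where $\delta t_n$ is the integral of $\lambda_Q$ over window $n$ and $\bar\omega_n$ is its centroid. Each emission line delays the rest of the signal by $\delta t_n$ and puts a kink in the phase.

The phase of Ref.~\cite{DP} is instead the classical TH phase multiplied by the line profile, and it returns to zero after each line. It does not solve Eq.~(\ref{eq:lambda}), because a frequency-dependent profile cannot be moved outside the integral (\ref{eq:integral}).

To first order in the horizon flux, a narrow line of any shape gives
\begin{equation}
\label{eq:delay}
\delta t_n=s_n\,\Delta\,\tau(\omega_n)\,\eta(\omega_n).
\end{equation}
All orders can be summed for a narrow Hann line, $\eta_Q=h_n\cos^2[\pi(\omega-\omega_n)/\Gamma]$. The mean of $(1-h\cos^2\theta)^{-1}$ over a period is $(1-h)^{-1/2}$, so
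\begin{equation}
\label{eq:hann}
\delta t_n=\tau\Gamma\Big(\frac{1}{\sqrt{1-h_n}}-1\Big),\qquad
h_n=\frac{2s_n\eta\Delta}{\Gamma},
\end{equation}
with $\tau$ and $\eta$ evaluated at $\omega_n$. At leading order in $v$, $\tau=5M_T^2/(192\nu v^{11})$, and Eq.~(\ref{eq:eta}) gives
\begin{equation}
\label{eq:C}
\tau\eta=\frac{C}{\omega^2}\Big(1-\frac{\omega}{\omega_0}\Big),\quad
C=\frac{5\chi(1+3\chi^2)}{192\,\nu}\frac{M^3}{M_T^3}.
\end{equation}

\section{Observability before plunge}

\subsection{Line frequencies and the end of the inspiral}

An emission line exists if and only if $\omega_{-1}>0$. Since $\kappa/\Omega_H=\sigma/\chi$, this means
\begin{equation}
\label{eq:criterion}
\chi>\chi_\alpha\equiv\frac{\alpha}{\sqrt{\alpha^2+256\pi^2}}.
\end{equation}
We now show that whenever this holds, the binary reaches a line before the inspiral ends. The lowest positive $\omega_n$ is at most $\Delta$, and also at most $\omega_0-\Delta$. Adding the two bounds shows that it is at most $\Omega_H$. It therefore suffices to show that the final GW frequency exceeds $\Omega_H$.

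For an EMRI the final frequency is $\omega_{\rm ISCO}$ \cite{BPT}. Both $\omega_{\rm ISCO}$ and $\Omega_H$ increase with $\chi$, and they take the values
\begin{center}
\begin{tabular}{c|cccccc}
$\chi$&0&0.5&0.7&0.85&0.95&1\\ \hline
$M\omega_{\rm ISCO}$&0.136&0.217&0.288&0.391&0.548&1\\
$M\Omega_H$&0&0.134&0.204&0.278&0.362&0.5
\end{tabular}
\end{center}
Each entry for $\omega_{\rm ISCO}$ exceeds the entry for $\Omega_H$ one column to its right. Hence $\omega_{\rm ISCO}>\Omega_H$ at every spin.

For comparable masses, Ref.~\cite{DP} ends the inspiral at the Keplerian contact frequency $\omega_c$. Let $\sigma_2\le1$ be the value of $\sigma$ for the companion. For $q\le1$,
\begin{equation}
(M\omega_c)^2=\frac{4(1+q)}{(1+\sigma+q+q\sigma_2)^3}\ge\frac{8}{(3+\sigma)^3},
\end{equation}
because the fraction is smallest at $\sigma_2=1$ and then decreases with $q$. On the other hand $(M\Omega_H)^2\le(1-\sigma)/4$, and $(1-\sigma)(3+\sigma)^3\le27<32$. Hence $\omega_c>\Omega_H$ for the heavier body of any such binary.

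We find $\chi_\alpha=0.055$, $0.447$ and $0.513$ for $\alpha=4\ln2$, $8\pi$ and $30$. For $\chi>0.52$, every $\alpha$ in the proposed range thus places a line in the inspiral. If two adjacent lines are resolved, their separation gives $\alpha=8\pi\Delta/\kappa$, whatever their strengths.

\subsection{Minimum dephasing in the inspiral}

With emission lines available, a QBH can imitate classical TH. We ask how well it can do so.

Fix the masses, the spin, $\alpha$ and $\Gamma$. Take a closed band $B$ of positive frequencies below the $n=0$ window, on which $\tau>0$ and $0<\eta<1$. Define
\begin{equation}
D=\inf\ \max_{\omega\in B}\big|\Psi_Q(\omega)-\Psi_C(\omega)\big|.
\end{equation}
The infimum runs over $t_c$ and $\phi_c$, and over all strengths and continuous profiles with $\eta_Q<1$. The remaining case, in which the binary stalls, is treated in Sec.~\ref{sec:lock}.

The classical TH phase $\psi=\Psi_C-\Psi_0$ is convex on $B$, since $\psi''=\lambda>0$. Let $G=[a,b]$ be the part of a gap that lies in $B$, and let $L_G$ be the straight line that agrees with $\psi$ at $a$ and $b$. Our main result is
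\begin{equation}
\label{eq:main}
\boxed{\,D=\frac12\max_G S_G,\qquad S_G=\max_{\omega\in G}\,(L_G-\psi).\,}
\end{equation}
The right side depends only on the classical waveform and the positions of the gaps.

To prove the lower bound, take any QBH model and set $R=\Psi_Q-\Psi_C$. On $G$ we have $\lambda_Q=0$, so $R$ equals $-\psi$ plus a linear function. Subtracting from $R$ its own chord over $G$ therefore leaves $L_G-\psi$. Both $R$ and its chord are bounded in magnitude by $\max_B|R|$. Hence $S_G\le2\max_B|R|$ for every gap.

To prove that the bound is sharp, let $\tilde\psi$ equal $\psi$ in the windows and $L_G$ in each gap. Replacing arcs of a convex function by chords preserves convexity, and $0\le\tilde\psi-\psi\le\max_GS_G$. The measure $\tilde\psi''$ consists of $\lambda$ in the windows and nonnegative point masses at their edges. By moving its mass an arbitrarily short distance we can turn it into a continuous function $\lambda_Q\ge0$ supported in the windows. This function comes from the admissible model $\eta_Q=\lambda_Q/(\tau+\lambda_Q)<1$.

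The kernel $\max(\omega-y,0)$ in Eq.~(\ref{eq:integral}) is Lipschitz in $y$, uniformly in $\omega$. The resulting $\Psi_Q-\Psi_0$ is therefore uniformly as close to $\tilde\psi$ as we wish. A shift of $\phi_c$ then brings $\max_B|R|$ arbitrarily close to $\frac12\max_GS_G$. This completes the proof of Eq.~(\ref{eq:main}).

The difference $L_G-\psi$ is the integral of $\lambda$ against the nonnegative Green function of $-d^2/d\omega^2$ on $G$, so it increases with $\lambda$. Comparison with constant $\lambda$ gives, for a complete gap,
\begin{equation}
\label{eq:sixteen}
\frac{(\Delta-\Gamma)^2}{16}\min_G\lambda\le\frac{S_G}{2}\le\frac{(\Delta-\Gamma)^2}{16}\max_G\lambda .
\end{equation}
At the order of Eq.~(\ref{eq:C}) we have $\lambda\ge C(1-b/\omega_0)/\omega^2$ on $G$. Evaluating $L_G-\psi$ at the midpoint then gives
\begin{equation}
\label{eq:PNbound}
D\ge\frac C4\Big(1-\frac{b}{\omega_0}\Big)\ln\frac{(a+b)^2}{4ab}.
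\end{equation}

The lower bound does not use Eq.~(\ref{eq:balance}) or the even spacing. It applies to nonuniform spectra \cite{CGS}, and to any finite set of harmonics if the gaps are taken between all their windows. It also tolerates line tails. If $\eta_Q\le\zeta\eta$ on $G$ with $0\le\zeta<1$, then $\lambda_Q\le\zeta\lambda$, and the same argument gives $\max|R|\ge(1-\zeta)S_G/2$.

Lines of Hawking strength attain the bound asymptotically. Take $s_n=1$ and $\Gamma\to0$, and work to first order in the horizon flux. Let $\xi$ be the fractional part of $(\omega-\omega_0)/\Delta$, and set $\beta_k=\Delta^kB_k(\xi)/k!$, with $B_k$ the Bernoulli polynomials. Then $\beta_k'=\beta_{k-1}$ for $k\ge2$, and $\beta_1'=1-\Delta\sum_n\delta(\omega-\omega_n)$. Equations~(\ref{eq:lambda}) and (\ref{eq:delay}) give $R''=-\lambda\beta_2''$, and differentiation yields
\begin{equation}
\big(R+\lambda\beta_2-2\lambda'\beta_3+3\lambda''\beta_4\big)''
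=4\lambda'''\beta_3+3\lambda''''\beta_4 .
\end{equation}
The right side is $\mathcal O(\Delta^3)$ on $B$, so
\begin{equation}
\label{eq:ripple}
\Psi_Q=\Psi_C-\frac{\lambda\Delta^2}{2}\Big(\xi^2-\xi+\frac16\Big)+\mathcal O(\Delta^3).
\end{equation}
Half the peak-to-peak size of this ripple is $\lambda\Delta^2/16$, in agreement with Eq.~(\ref{eq:sixteen}). Such a QBH shows the full classical TH, with a ripple of order $\alpha^2$ on top. A detection of TH therefore cannot by itself exclude area quantization.

\subsection{Dephasing with free parameters}

Equation~(\ref{eq:main}), like the dephasing of Ref.~\cite{DP}, compares binaries with the same masses and spins. We now bound how much of a kink can be absorbed by changing them.

Let $\Psi_T$ be any smooth template, with its own masses, spins or reflectivity. Choose an emission line $n$ and a step $d$ with $\Gamma/2\le d\le\Delta/2-\Gamma/4$. Suppose that $|(\Psi_T-\Psi_0)''''|\le K$ for $|\omega-\omega_n|\le2d$. Then on that interval
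\begin{equation}
\label{eq:kink}
\max|\Psi_Q-\Psi_T|\ge\frac{(2d-\frac32\Gamma)\,\delta t_n-Kd^4}{16}.
\end{equation}

To see this, apply the fourth difference with weights $(1,-4,6,-4,1)$ at the points $\omega_n+kd$, $k=-2,\dots,2$. On $\Psi_Q-\Psi_T$ its magnitude is at most $16\max|\Psi_Q-\Psi_T|$, and on $\Psi_T-\Psi_0$ at most $Kd^4$. On the kernel $\max(\omega-y,0)$ it gives $-2d+3|y-\omega_n|$ for $|y-\omega_n|\le d$, and zero for $|y-\omega_n|\ge2d$. Thus only line $n$ contributes to the difference of Eq.~(\ref{eq:integral}), and its contribution is at most $-(2d-\frac32\Gamma)\delta t_n$. The triangle inequality gives Eq.~(\ref{eq:kink}).

All the TH of a QBH resides in the delays $\delta t_n$. A signal that follows a smooth template limits every delay through Eq.~(\ref{eq:kink}), and so limits the TH that a QBH could supply. Evidence against area quantization would be TH that is both present and smooth in frequency.

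\subsection{Locking to a line}
\label{sec:lock}

If $\eta_Q$ exceeds 1 in an emission line, then $\dot\omega=(1-\eta_Q)/\tau$ changes from positive to negative on the low-frequency flank. The chirp stops there, and the hole supplies the radiated power. This is a floating orbit \cite{PT,Floating}, analogous to resonance locking in stars \cite{Witte}. A CBH does not support one \cite{Kapadia}. For a Hann line the condition is $h_n>1$.

We can follow the locked state for $q\ll1$, neglecting $\Gamma$ against $\Delta$ and $\omega_n$. Each net transition changes $N$ by $-n$ and $j$ by $-2$. Therefore
\begin{equation}
\label{eq:invariant}
A-\frac{n\alpha}{2}J={\rm const},\qquad \frac{dM}{dJ}=\frac{\omega_n}{2}.
\end{equation}
Write $x=A/16\pi=x_0+n\alpha J/32\pi$, so that $x_0>x$ for $n<0$. Equation~(\ref{eq:mass}) reads $M^2=x+J^2/4x$, and its second derivative along this path is $x_0^2/2x^3$. It follows that
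\begin{equation}
M\frac{d^2M}{dJ^2}=\frac{x_0^2}{4x^3}-\frac{\omega_n^2}{4}>\frac{1}{4M^2}-\Omega_H^2\ge0,
\end{equation}
where we used $x\le M^2$ and $0<\omega_n<2\Omega_H$. Since $\dot J=-2\mathcal F_\infty/\omega_n$ at leading order in $q$,
\begin{equation}
\dot\omega=-\frac{4\mathcal F_\infty}{\omega_n}\frac{d^2M}{dJ^2}<0 .
\end{equation}
As long as the lock holds, the GW frequency \emph{falls}, at a rate smaller than the usual chirp by a factor of order $q$.

\section{Probing Hawking radiation}

Reference~\cite{DP} proposed to probe Hawking radiation through $\Gamma$, which sums all decay channels, and expected TH to be of use for this only at low spin. The delays instead give the rates of individual transitions, and they do so at high spin. To first order, $\delta t_n=-(\tau/\mathcal F_\infty)\int\mathcal F_Q\,d\omega$, with the integral taken over the line. Inserting Eq.~(\ref{eq:flux}) and solving for the rate gives, at leading order in $v$,
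\begin{equation}
\label{eq:rate}
\gamma_n=\frac{2^{19}}{375\pi}\,\frac{\nu^3v_n^{21}}{\mu^2}\,\frac{\delta t_n}{1-e^{n\alpha/4}},
\end{equation}
where $v_n=v(\omega_n)$. The masses and spin come from the chirp, and $\alpha$ and $n$ from the positions of the kinks. Planck's constant has dropped out. Although the spontaneous gravitons are undetectable, the companion stimulates the same transition, and the delay measures its Einstein coefficient.

Equation~(\ref{eq:rate}) also shows what the earlier models assume. A hole with no TH below $2\Omega_H$ must have no spontaneous emission into the superradiant $\ell=m=2$ mode. That emission is present in the semiclassical calculation from which Eq.~(\ref{eq:Gamma}) is obtained.

\section{Observability}

We take $M=10^6M_\odot$, $\mu=10M_\odot$ and the band $0.06\le M\omega\le0.21$. This corresponds to $1.9$--$6.8$ mHz and lasts about $3.4$ yr at leading order. For $\chi\ge0.5$ it lies below both $\omega_0$ and the ISCO, and Eq.~(\ref{eq:Gamma}) gives $\dot\omega/\Gamma^2\lesssim0.02$. The models of Refs.~\cite{Agullo,DP,CGS} have no line in this band at these spins, for any $\alpha$.

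\begin{table}[t]
\caption{Number of lines in the band, frequency of the lowest one, and its delay from Eqs.~(\ref{eq:delay}) and (\ref{eq:C}) with $s_n=1$. The last column is the bound (\ref{eq:PNbound}), which holds for all strengths. We use the lowest complete gap for $\alpha=4\ln2$, and the gap starting at the lower band edge for $\alpha=8\pi$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\alpha$&$\chi$&lines&$f$ (mHz)&$\delta t$ (h)&$D$ (rad)\\ \hline
$4\ln2$&0.5&6&2.04&15&$\gtrsim9$\\
$4\ln2$&0.7&7&2.06&29&$\gtrsim14$\\
$4\ln2$&0.9&9&2.40&29&$\gtrsim2.5$\\
$8\pi$&0.5&0&--&--&$\gtrsim45$\\
$8\pi$&0.7&1&6.46&16&$\gtrsim190$\\
$8\pi$&0.9&1&5.54&41&$\gtrsim360$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates our leading-order formulas. Since $v$ reaches $0.47$, the entries are estimates, and precise values require relativistic fluxes in Eq.~(\ref{eq:main}). Even the best imitation of a CBH misses it by radians or more.

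The kinks also survive smooth changes of the template. Take $\chi=0.7$, $\alpha=4\ln2$ and the line at $M\omega=0.0866$, whose delay is $1.09\times10^4M$ at Hawking strength. Allow a change whose fourth derivative is as large as $6C/\omega^4$, that of the entire leading TH phase. With the largest permitted $d$, Eq.~(\ref{eq:kink}) still gives about $9$ rad.

A null result bounds the area quantum. Suppose that the phase agrees with that of a CBH to within $\epsilon$ on a band where $\lambda\ge\lambda_*$. By Eq.~(\ref{eq:main}), no piece of a gap in this band is longer than $\ell_*=4\sqrt{\epsilon/\lambda_*}$. A band wider than $2\ell_*+\Gamma$ must then meet two windows, and so contains a complete gap. Thus $\Delta-\Gamma\le\ell_*$, or
\begin{equation}
\label{eq:alphabound}
\alpha\le\frac{8\pi}{\kappa}\Big(\Gamma+4\sqrt{\epsilon/\lambda_*}\Big).
\end{equation}
For $\epsilon=0.1$ on $0.06\le M\omega\le0.08$, this gives $\alpha\lesssim0.6$, $0.7$ and $2.2$ at $\chi=0.5$, $0.7$ and $0.9$. All three are below $4\ln2$. These figures treat the masses and spin as known, so they are not a forecast for a detector.

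Locking does not occur for the cases in Table~\ref{tab}, but it is not far off. For $\alpha=8\pi$, $\chi=0.7$ and $s_{-1}=1$, Eq.~(\ref{eq:hann}) gives $h_{-1}\simeq0.5$, which raises the tabulated delay by about $60\%$. Equation~(\ref{eq:Gamma}) is an upper estimate, and a line of the same strength and slightly less than half that width would trap the binary.

\section{Discussion}

We have shown that the level structure of a spinning QBH supports emission lines below $2\Omega_H$, and that for $\chi>\chi_\alpha$ at least one lies in the inspiral. Area quantization therefore does not imply that TH vanishes at high spin. It implies that TH is delivered in steps, whose spacing measures $\alpha$ and whose sizes measure spontaneous emission rates. Equation~(\ref{eq:main}) gives the smallest dephasing that any choice of steps can achieve, and Eqs.~(\ref{eq:kink}) and (\ref{eq:alphabound}) replace the test proposed in Refs.~\cite{Agullo,DP}.

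We have not derived the strengths $s_n$ from a microscopic theory. The value $s_n=1$ is a semiclassical expectation, on which the tabulated delays depend and the bounds on $D$ and $\alpha$ do not. Like the earlier work, we assume that the response remains linear although very many gravitons are exchanged. If the tide itself broadened the lines until they overlapped, the gaps and our bounds would disappear. We have also not addressed the ergoregion stability of a QBH.

The natural next step is parameter estimation with Eq.~(\ref{eq:phase}), using relativistic fluxes, higher harmonics and eccentric orbits. The argument of Sec.~\ref{sec:lines} applies to other bosonic fields too, so results on boson clouds that rely on a lowest line at $m\Omega_H$ \cite{LuoZhang} should be reexamined.

\end{document}
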